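\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\KV}{K_0(\mathrm{Var}_k)}
\newcommand{\RC}{C(\mathrm{Var}_k)}
\newcommand{\Rcc}[1]{[\![#1]\!]}
\newcommand{\defn}[1]{\textsf{#1}}
\renewcommand{\arraystretch}{1.2}

\title[Partial fractions, fixed points, and hypersurfaces]
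{Partial fractions, fixed points, and motivic classes of spaces of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, valid over every field, of the theorem of
G and O'Desky on the motivic classes of spaces of hypersurfaces with a
given splitting type. The formula for irreducible hypersurfaces comes
from two explicit bijections, and the formula for general types comes
from counting monomials.
\end{abstract}

\maketitle

\section{Introduction}

Many counting arguments over finite fields have counterparts in
geometry. One example begins with Gauss's count of irreducible
polynomials, which Carlitz~\cite{carlitz} took up in several variables.
The variety of irreducible polynomials has since been studied through
its motivic class~\cite{gorsky}, its cohomology~\cite{chen}, and its
Euler characteristic~\cite{hyde}. G and O'Desky~\cite{GO} treated
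hypersurfaces of every splitting type, over any field, as an application
of their theory of polysymmetric functions. The purpose of this paper is
to prove their theorem directly.

\subsection{Hypersurfaces of a given splitting type}

Fix a field $k$ and an integer $n\geq 1$. Let $\KV$ be the Grothendieck
ring of varieties and let $\LL=[\AA^1]$. The forms of degree $d$ in
$x_0,\ldots,x_n$, taken up to scalars, make up a projective space
$\Pc_d$ of class $p_d(\LL)$, where
\[
p_d(q)=1+q+\cdots+q^{\binom{n+d}{d}-1}.
\]
The \defn{splitting type} $\tau$ of a form records the number
$\tau[b^m]$ of its irreducible factors of degree $b$ and multiplicity
$m$ over an algebraic closure. Let $\Irr_\tau\subset\Pc_d$ be the
locally closed stratum of forms of type $\tau$, and let $\Irr_d$ be the
open stratum of geometrically irreducible forms. Symmetric products give
$\KV$ a $\lambda$-structure, and $\RC$ denotes its largest
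$\lambda$-quotient that is a binomial ring. We write $\Rcc X$ for the
image of $[X]$ in $\RC$. Finally, put
\[
\binom{z}{n_1,\ldots,n_m}=\frac{z(z-1)\cdots(z-\ell+1)}{n_1!\cdots n_m!},
\qquad \ell=n_1+\cdots+n_m.
\]

\begin{theorem}[{G--O'Desky \cite[Theorem~1.2]{GO}}]\label{thm:main}
Let $d\geq1$.
\begin{enumerate}
\item The polynomial
\begin{equation}\label{eqn:ud}
u_d(q)=\sum_{d=rm}\ \sum_{(1^{n_1}\cdots m^{n_m})\vdash m}
(-1)^{\ell-1}\frac{\mu(r)}{r\ell}\binom{\ell}{n_1,\ldots,n_m}
\prod_{j=1}^m p_j(q^r)^{n_j}
\end{equation}
has integer coefficients, and $[\Irr_d]=u_d(\LL)$ in $\KV$.
\item Let $\tau$ be a type of degree $d$. If $\tau$ has a factor of
degree greater than one, then $\Rcc{\Irr_\tau}=0$. Otherwise
\begin{equation}\label{eqn:binomial}
\Rcc{\Irr_\tau}=\binom{n\Rcc{\AA^1}+1}{\tau[1^1],\ldots,\tau[1^d]}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[A correction]
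In \cite{GO}, formula \eqref{eqn:binomial} is printed with $n-1$ in
place of $n$. That version is the one for $\PP^{n-1}$. For $\PP^n$ it
fails already for hyperplanes: $\Irr_1\cong\PP^n$ has Euler
characteristic $n+1$, and over $\CC$ the Euler characteristic factors
through $\RC$ by Macdonald's formula~\cite{macdonald}. The shift arises
in the last proof of \cite{GO}, where $\sum_d\binom{n+d}{d}t^d$ is
summed as $(1-t)^{-n}$.
\end{remark}

We prove the two parts independently, and use no result of \cite{GO}.

\subsection{The top stratum and partial fractions}

The proof of (1) in \cite{GO} uses plethysm and Adams operations on
$\KV$. It first gives the formula modulo additive torsion, which $\KV$
can have~\cite{BL}, and so a further step is required. The closest
earlier argument is that of Gorsky~\cite[Example~5]{gorsky}, who obtained
an equivalent formula over $\CC$. He writes unique factorization as an
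Euler product in the power structure of \cite{GLM} and then inverts it.

Both proofs rely on Totaro's lemma that the symmetric product
$S^m\AA^a$ has class $\LL^{am}$ (see \cite[Lemma~4.4]{goettsche} and
\cite{GLM,GLM2}). The usual proof of that lemma descends vector bundles
to the strata of a symmetric product and appeals to their Zariski local
triviality. In characteristic $p$, arguments with these strata involve
inseparable maps, and it is customary to pass to a quotient of $\KV$
\cite{VW}.

We keep the Euler product, which is common to all of this work, and
replace the theory beneath it by two explicit bijections. One is unique
factorization, and the other is the partial fraction expansion.
Characteristic $p$ is handled by changing the definition of the $m$th
power of a polynomial. The M\"obius inversion is carried out on
polynomials in $q$, so we never divide in $\KV$.

\subsection{General strata and fixed points}

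The proof of (2) in \cite[\S6]{GO} identifies each stratum with a
product of generalized configuration spaces, establishes a recurrence
for their classes, solves the recurrence in $\RC$, and combines the
result with the Euler product. None of these steps is needed. The formula
holds because $\Irr_\tau$ is preserved by linear changes of coordinates.

\begin{theorem}\label{thm:fixed}
Let $X\subset\Pc_d$ be a locally closed subvariety which is stable under
$\mathrm{GL}_{n+1}$. Let $\alpha$ be the number of monomials that lie in
$X$, and let $\beta$ be $1$ if $x_0^d\in X$ and $0$ otherwise. Then in
$\KV$,
\[
[X]\equiv\alpha\LL+\beta(1-\LL)\pmod{\LL^2-\LL}.
\]
\end{theorem}

The monomials are the fixed points of the diagonal torus, and $x_0^d$ is
the only fixed point of a group of translations. The principle that
actions of $\Gm$ and $\Ga$ reduce a computation to their fixed points is
classical; see \cite{BB} for Euler characteristics. Since $\LL^2-\LL$
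vanishes in $\RC$, part (2) follows by counting monomials.

\begin{figure}[H]
\centering
$
\begin{array}{|l|l|c|c|}
\hline
X & [X] & \alpha & \beta\\
\hline
\text{irreducible conics} & \LL^5-\LL^2 & 0 & 0\\
\text{pairs of distinct lines} & \LL^4+\LL^3+\LL^2 & 3 & 0\\
\text{double lines} & \LL^2+\LL+1 & 3 & 1\\
\hline
\end{array}
$
\caption{The three strata for $(d,n)=(2,2)$.}
\end{figure}

\section{Multisets}

A \defn{variety} will be a quasi-projective $k$-scheme. This convention
does not change $\KV$, and the class of a variety depends only on its
reduction. Subvarieties are given their reduced structure. The letter
$K$ always denotes a \emph{separably closed} extension of $k$. We order
monomials lexicographically with $x_n>\cdots>x_0$, and call a polynomial
\defn{monic} if its leading coefficient is $1$. Points of $\Pc_d$ are
represented by monic forms.

\subsection{Definitions}

\begin{definition}
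A \defn{matching} $X\to Y$ consists of a finite partition of $X$ into
locally closed subvarieties and a morphism from each of them to $Y$, such
that the resulting map $X(K)\to Y(K)$ is bijective for every $K$.
\end{definition}

We include the proof of the following standard fact.

\begin{lemma}\label{lemma:matching}
If there is a matching $\pi\colon X\to Y$, then $[X]=[Y]$.
\end{lemma}

\begin{proof}
Replacing $X$ by the disjoint union of its pieces, we may assume that
$\pi$ is a morphism. We may also assume that $Y$ is reduced and nonempty.
Let $E$ be the residue field at a generic point of $Y$. This point has a
unique preimage in $X(E^{\mathrm{sep}})$, which is Galois invariant and
so lies in $X(E)$. It spreads out to a section $V\to\pi^{-1}(V)$ over a
nonempty open $V\subset Y$. The section is a closed immersion, and it is
surjective because $\pi$ is injective on geometric points. Thus
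$[\pi^{-1}(V)]=[V]$, and we finish by Noetherian induction on $Y$.
\end{proof}

Let $\Delta$ denote the set of tuples with a repeated entry, and let
$\Sigma_j$ be the symmetric group. The \defn{variety of multisets of size
$m$} in $X$ is the disjoint union
\[
M_m(X)=\bigsqcup_{n_1+2n_2+\cdots+mn_m=m}
\big(X^{n_1+\cdots+n_m}\setminus\Delta\big)\big/
\big(\Sigma_{n_1}\times\cdots\times\Sigma_{n_m}\big),
\]
where $n_j$ is the number of points of multiplicity $j$
(cf.~\cite{GLM}). The actions are free, so the quotient maps are finite
\'etale. Hence the $K$-points of $M_m(X)$ are exactly the multisets of
size $m$ in the set $X(K)$. Put
\[
Z_X(t)=\sum_{m\geq0}[M_m(X)]t^m=1+[X]t+O(t^2).
\]
If $Y\subset X$ is closed with complement $V$, then union of multisets is
a matching
\[
\bigsqcup_{i+j=m}M_i(Y)\times M_j(V)\to M_m(X).
\]
Therefore $Z_X=Z_YZ_V$, and $Z$ defines a group homomorphism
\begin{equation}\label{eqn:Z}
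\KV\to 1+t\KV[\![t]\!],\qquad \xi\mapsto Z_\xi(t)=1+\xi t+O(t^2).
\end{equation}

\subsection{Unique factorization}

Let $f$ be a polynomial in $x=(x_0,\ldots,x_n)$, and write
$x^e=(x_0^e,\ldots,x_n^e)$. In characteristic zero set $f^{[m]}=f^m$. In
characteristic $p$ expand $m=i_0+i_1p+i_2p^2+\cdots$ in base $p$ and set
\[
f^{[m]}=f(x)^{i_0}\,f(x^p)^{i_1}\,f(x^{p^2})^{i_2}\cdots.
\]
In both cases $\deg f^{[m]}=m\deg f$. The next lemma, which holds in any
number of variables, is a form of the separable factorization used in
computer algebra (cf.~\cite{lecerf}).

\begin{lemma}\label{lemma:factorization}
Every monic $g\in K[x]$ is uniquely a finite product
$\prod_f f^{[m_f]}$, where $f$ runs over the monic geometrically
irreducible polynomials in $K[x]$ and $m_f\geq0$.
\end{lemma}

\begin{proof}
In characteristic zero $K$ is algebraically closed, and this is ordinary
unique factorization. Suppose the characteristic is $p$. For a monic
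irreducible $f\in\overline K[x]$, let $e_f$ be its multiplicity in $g$.

If $p\nmid e_f$, then $f\in K[x]$. Indeed, $\overline K/K$ is purely
inseparable, so for large $N$ both $f^{p^N}$ and
$f^{e_f}=\gcd(g,f^{p^N})$ lie in $K[x]$. The exponents are coprime, so
$f\in K(x)\cap\overline K[x]=K[x]$.

The polynomials in $x^p$ are precisely those that become $p$th powers
over $\overline K$. It follows that there is exactly one way to write
\[
g(x)=g_1(x^p)\prod_f f(x)^{i_f}
\]
with $g_1\in K[x]$, the $f$ as in the statement, and $0\leq i_f<p$:
one must take $i_f\equiv e_f \pmod p$. If $g\neq1$ then
$\deg g_1<\deg g$. Since $f^{[i+pm]}(x)=f(x)^i f^{[m]}(x^p)$ for
$0\leq i<p$, existence and uniqueness for $g$ follow by induction from
the same assertions for $g_1$.
\end{proof}

The product $\prod_f f^{[m_f]}$ is homogeneous if and only if every $f$
occurring in it is homogeneous. Sending the multiset with multiplicities
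$(m_f)$ to this product is therefore a matching
\[
\bigsqcup_{m_1+2m_2+\cdots+dm_d=d}\ \prod_{j=1}^d M_{m_j}(\Irr_j)\to\Pc_d .
\]
By Lemma~\ref{lemma:matching} we obtain the Euler product
\begin{equation}\label{eqn:euler}
\sum_{d\geq0}[\Pc_d]t^d=\prod_{d\geq1}Z_{\Irr_d}(t^d).
\end{equation}

\subsection{Partial fractions}

The following takes the place of Totaro's lemma.

\begin{proposition}\label{prop:affine}
For all $a,m\geq0$ there is a matching
$\theta_a\colon M_m(\AA^a)\to(\AA^a)^m$. Consequently
$Z_{\LL^a}(t)=(1-\LL^at)^{-1}$.
\end{proposition}

\begin{proof}
For $a=0$ both sides are points. Suppose $\theta_a$ has been defined for
all $m$, and let $D$ be a multiset of size $m$ in $K\times K^a$. The part
of $D$ lying over $c\in K$ is a multiset $D_c$ in $K^a$, say of size
$m_c$. Write $\theta_a(D_c)=(v_{c,1},\ldots,v_{c,m_c})$ and set
\[
g(T)=\prod_c(T-c)^{[m_c]},\qquad
h(T)=\Big(\prod_c(T-c)^{m_c}\Big)
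\sum_c\sum_{j=1}^{m_c}\frac{v_{c,j}}{(T-c)^j}.
\]
By Lemma~\ref{lemma:factorization} in one variable, the families $(m_c)$
with sum $m$ correspond bijectively to the monic polynomials $g\in K[T]$
of degree $m$. For fixed $(m_c)$, the partial fraction expansion says that
the families $(v_{c,j})$ correspond bijectively to the polynomials $h$ of
degree less than $m$ with coefficients in $K^a$. So we get a bijection
onto $(K\times K^a)^m$ by letting $\theta_{a+1}(D)$ be the list of
coefficients of $1,T,\ldots,T^{m-1}$ in $(g,h)$.

It remains to see that $\theta_{a+1}$ is piecewise a morphism. List the
distinct points of $D$, with their multiplicities fixed. Once we specify
which of their coordinates are equal, $\theta_{a+1}(D)$ is given by
polynomials in the coordinates, by induction on $a$. Partition the
space of lists according to the number of such equalities. On each piece
the pattern of equalities is locally constant, so $\theta_{a+1}$ is a
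morphism there. It does not depend on the order of the list, and hence
passes to the quotient.
\end{proof}

\begin{remark}
When all $m_c\leq1$ this is Lagrange interpolation, which underlies the
classical proof that $S^m\AA^a$ is rational (cf.~\cite{mattuck}).
Allowing poles of higher order extends that birational map to a
bijection.
\end{remark}

\section{The motivic class of the top stratum}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Factor the series $P(q,t)=\sum_{d\geq0}p_d(q)t^d$ in $\ZZ[q][\![t]\!]$ as
\begin{equation}\label{eqn:product}
P(q,t)=\prod_{d\geq1}\prod_{a\geq0}(1-q^at^d)^{-c_{d,a}},
\qquad c_d(q):=\sum_a c_{d,a}q^a\in\ZZ[q].
\end{equation}
This can be done one $d$ at a time, because the $d$th factor is
$1+c_d(q)t^d+O(t^{d+1})$. Now put $q=\LL$. By \eqref{eqn:Z},
Proposition~\ref{prop:affine} and \eqref{eqn:euler},
\[
\prod_{d\geq1}Z_{c_d(\LL)}(t^d)=P(\LL,t)=\prod_{d\geq1}Z_{\Irr_d}(t^d).
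\]
If $[\Irr_j]=c_j(\LL)$ for all $j<d$, we may cancel the first $d-1$
factors on each side, and the coefficient of $t^d$ then gives
$[\Irr_d]=c_d(\LL)$. So this equality holds for all $d$.

To compute $c_d$, let $U(q,t)=\sum_{d\geq1}c_d(q)t^d$. The logarithm of
\eqref{eqn:product} in $\QQ[q][\![t]\!]$ is
$\log P(q,t)=\sum_{r\geq1}U(q^r,t^r)/r$, and M\"obius inversion gives
\begin{equation}\label{eqn:inversion}
U(q,t)=\sum_{r\geq1}\frac{\mu(r)}{r}\log P(q^r,t^r)
=\sum_{r,\ell\geq1}(-1)^{\ell-1}\frac{\mu(r)}{r\ell}
\Big(\sum_{j\geq1}p_j(q^r)t^{rj}\Big)^{\ell}.
\end{equation}
By the multinomial theorem, the coefficient of $t^d$ on the right is
\eqref{eqn:ud}. Thus $u_d=c_d\in\ZZ[q]$.
\end{proof}

\begin{remark}[Inverse arrangement numbers]
The inversion \eqref{eqn:inversion} is that of Cadogan~\cite{cadogan} and
Getzler--Kapranov~\cite[Prop.~8.6]{GK}. In the notation of \cite{GO}, the
same step applied to $\sum_dH_dt^d=\prod_{i,j}(1-x_{ij}t^i)^{-1}$ shows
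that $\sum_jx_{dj}$ equals \eqref{eqn:ud} with $p_j(q^r)$ replaced by
$H_j(x_{\ast\ast}^r)$. Reading off coefficients in the basis $\{H_\tau\}$
recovers the inverse arrangement numbers of \cite[Theorem~1.1]{GO}.
\end{remark}

\section{General strata}

\subsection{Actions of the additive group}

A nontrivial action of $\Ga$ generically splits off an affine line. This
goes back to Rosenlicht~\cite{rosenlicht}. The argument by division with
remainder given below, which works in every characteristic, follows
Kemper~\cite{kemper}.

\begin{lemma}\label{lemma:additive}
If $\Ga$ acts on a reduced affine variety $X$, then
$[X]\equiv[X^{\Ga}]\pmod\LL$.
\end{lemma}

\begin{proof}
Let $B$ be the coordinate ring of $X$, and write the action as
$(s,z)\mapsto s\cdot z$. Define the \defn{degree} of $b\in B$ to be the
degree in $s$ of $b(s\cdot z)\in B[s]$. The invariants are the elements
of degree at most zero. If the action is trivial there is nothing to
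prove. Otherwise choose $y\in B$ of least positive degree $r$, and let
$c\neq0$ be the coefficient of $s^r$ in $y(s\cdot z)$. Comparing
coefficients of $s^r$ in $y(s\cdot(w\cdot z))=y((s+w)\cdot z)$ shows that
$c$ is invariant. The least positive degree in $B[1/c]$ is still $r$, as
one sees by multiplying by a large power of $c$.

Let $b\in B[1/c]$ be nonzero. Since $c$ is a unit, we can divide with
remainder:
\[
b(s\cdot z)=Q(z,s)\,y(s\cdot z)+R(z,s),\qquad \deg_sR<r.
\]
Replacing $(z,s)$ by either $(w\cdot z,s)$ or $(z,s+w)$ gives a division
of $b((s+w)\cdot z)$ by $y((s+w)\cdot z)$ as polynomials in $s$. The two
divisions must agree. Setting $s=0$, we find that
\[
Q(z,w)=Q_0(w\cdot z)\quad\text{and}\quad R(z,w)=R_0(w\cdot z),
\]
where $Q_0(z)=Q(z,0)$ and $R_0(z)=R(z,0)$. Hence $b=Q_0y+R_0$ with
$\deg Q_0<\deg b$ and $\deg R_0<r$. In particular $R_0$ is invariant.

By induction on the degree, $B[1/c]=A[y]$, where $A$ is the subring of
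invariants. A nonzero polynomial of degree $i$ in $y$ over $A$ has degree
$ir$, so $A[y]$ is a polynomial ring. Thus the nonempty open set
$\{c\neq0\}$ is the product of $\AA^1$ and a variety, and its class is
divisible by $\LL$. It contains no fixed point, because $y$ is
nonconstant on each of its orbits. We conclude by Noetherian induction,
applied to the stable closed subvariety $\{c=0\}$.
\end{proof}

\subsection{Fixed hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Since $[X]=\LL[X]+(1-\LL)[X]$, it suffices to show that
\[
[X]\equiv\alpha\pmod{\LL-1}
\qquad\text{and}\qquad
[X]\equiv\beta\pmod{\LL}.
\]

For the first congruence, partition $\Pc_d$ according to the set $S$ of
monomials that occur in a form. The piece indexed by $S$ is the split
torus $T_S=\Gm^S/\Gm$. Rescaling the variables acts on it by translation
through a homomorphism $\Gm^{n+1}\to T_S$, which is nontrivial if
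$|S|>1$. In that case the image is a subtorus $\Gm^r$ with $r\geq1$.
A subtorus of a split torus is a direct factor, so the stable subvariety
$X\cap T_S$ has the form $\Gm^r\times Y$, and its class is divisible by
$\LL-1$. The pieces with $|S|=1$ contribute $\alpha$.

For the second congruence we use only that $X$ is stable under the $n$
commuting actions of $\Ga$ given by $x_i\mapsto x_i+sx_0$
($1\leq i\leq n$). These preserve leading terms, so they act on each of
the affine spaces of monic forms with a given leading monomial. The part
of $X$ in one of these spaces is the difference of two stable closed
subvarieties, its closure and its boundary. Both sides of the congruence
are additive in $X$, so we may assume that $X$ is closed in one of these
affine spaces. Applying Lemma~\ref{lemma:additive} $n$ times, we may then
replace $X$ by the locus fixed by all $n$ actions. If $f$ is a fixed monic
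form, then $f(1,x_1,\ldots,x_n)$ is invariant under all translations over
an algebraically closed field. It is therefore constant, and $f=x_0^d$.
\end{proof}

\subsection{The binomial quotient}

We need only two properties of a binomial ring: it has no additive
torsion, and its second symmetric power operation satisfies
$2\sigma_2(z)=z^2+z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $e=\Rcc{\AA^1}$. Since $S^2\AA^1\cong\AA^2$ we have $2e^2=e^2+e$, that
is, $e^2=e$. Theorem~\ref{thm:fixed} now gives
\[
\Rcc{\Irr_\tau}=\alpha e+\beta(1-e),
\]
where $\alpha$ and $\beta$ are the numbers of monomials of type $\tau$ in
$n+1$ variables and in one variable, respectively. A monomial has only
linear factors, so $\alpha=\beta=0$ if $\tau$ has a factor of higher
degree. Otherwise, a monomial of type $\tau$ is obtained by choosing
disjoint sets of $\tau[1^j]$ variables to receive the exponent $j$, for
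$j=1,\ldots,d$. Hence $\alpha=F(n+1)$ and $\beta=F(1)$, where
\[
F(z)=\binom{z}{\tau[1^1],\ldots,\tau[1^d]}\in\QQ[z].
\]
As $e$ is idempotent, $F(n+1)e+F(1)(1-e)=F(ne+1)$ in $\RC\otimes\QQ$.
This ring contains $\RC$, and \eqref{eqn:binomial} follows.
\end{proof}

\end{document}
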